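\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\id}[1]{\mathbf{1}\{#1\}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dto}{\Rightarrow}
\newcommand{\ds}[1]{\tilde{#1}^n}
\newcommand{\cM}{\mathcal{M}}

\title{Diffusion Analysis of Queues with Arbitrary Patience-time Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
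Huang, Zhang and Zhang showed that the diffusion-scaled abandonment process of a first-come first-served queue is asymptotically an integral functional of the queue length. They assumed that the scaled queue length is $C$-tight and that the scaled patience-time distributions have a locally Lipschitz limit. We prove a two-sided form of this relationship that assumes nothing about the queue length or the patience-time distributions. For a finite continuous limit, it gives their conclusion under stochastic boundedness alone. For a limit that jumps or becomes infinite, it identifies the diffusion limit as the solution of a differential inclusion. We apply it to the single-server queue with Markov-modulated speed, to the $G/GI/n+GI$ queue in the Halfin--Whitt regime, including hard deadlines and the loss system, and to the non-degenerate slowdown regime. In the last regime we replace exponential service times by any distribution with finite variance.
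\end{abstract}

\section{Introduction}

In a critically loaded queue with arrival rate of order $n$, waiting times are of order $1/\sqrt n$. The patience-time distribution $F^n$ therefore acts through the function
\begin{equation}\label{eq:fn}
 f^n(x)=\sqrt n\,F^n(x/\sqrt n).
\end{equation}
Diffusion approximations for queues with abandonment can be sorted by what they assume about the limit $f$ of these functions.

One line of work keeps the distribution fixed, so that $f$ is linear. It includes \citet{WG} for a single server; \citet{GMR}, \citet{DHT} and \citet{MM} in the Halfin--Whitt regime; and \citet{Atar}, with exponential service times, in the non-degenerate slowdown (NDS) regime. For linear $f$, \citet{DH} proved that abandonment is asymptotically proportional to the integral of the queue length whenever the scaled queue length is stochastically bounded.

A second line lets the distribution vary with $n$. For a single server see \citet{RW}, where patience of bounded support also produces an upper reflecting barrier, and \citet{LW}. For steady-state results see \citet{HG} and \citet{LWY}. In the Halfin--Whitt regime, \citet{RT} treat exponential service times, and \citet{Katsuda} admits less regular scalings for phase-type service times.

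The two lines were joined by \citet{HZZ}, cited below as HZZ with the numbering of the arXiv version. Their Theorem~2.1 says that the scaled abandonment and queue length processes satisfy
\begin{equation}\label{eq:HZZ}
 \sup_{t\le T}\Big|\ds G(t)-\mu\int_0^t f\big(\ds Q(u)/\mu\big)\,du\Big|\dto0
\end{equation}
if $f$ is locally Lipschitz and $\{\ds Q\}$ is $C$-tight. They introduce the modulus-of-continuity part of $C$-tightness to handle nonlinear $f$. This leaves three questions. \emph{Is that condition needed? What happens when $f$ jumps or is infinite, as it is for a hard deadline? Does the NDS limit hold for non-exponential service times?}

We answer all three. Theorem~\ref{thm:main} bounds the abandonment process from both sides for every sequence $\{F^n\}$, with no hypothesis on the queue length. It shows that \eqref{eq:HZZ} needs no modulus of continuity. Theorem~\ref{thm:map} turns the bounds into diffusion limits for every nondecreasing $f$ with values in $[0,\infty]$. Every sequence $\{F^n\}$ has such a limit along a subsequence. Table~\ref{tab} summarizes the improvements.

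\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & HZZ & This paper\\ \hline
Relationship \eqref{eq:HZZ} & $f$ locally Lipschitz, $\ds Q$ $C$-tight & $f$ continuous, $\ds Q$ stochastically bounded\\
Two-sided bounds & --- & any $F^n$, no condition on $\ds Q$\\ \hline
Single server & $f$ locally Lipschitz & any $f$ that is finite near $0$\\ \hline
Halfin--Whitt & $f$ locally Lipschitz & any $f$\\ \hline
NDS & $f$ locally Lipschitz, & any $f$ that is finite near $0$,\\
 & exponential service & any service law with finite variance\\ \hline
\end{tabular}
\caption{Hypotheses in HZZ and in this paper}\label{tab}
\end{table}

To our knowledge, the many-server limits are new even in simple special cases. For finite waiting rooms in the Halfin--Whitt regime, \citet{Whitt} proved a limit for $H_2^*$ service times, while \citet{WC} study a Volterra--Skorokhod map and obtain fluid limits for loss queues with general service times. We obtain the diffusion limit for general service times. The closest result to our NDS theorem is that of \citet{He}, who proves a one-dimensional limit with general service times in an overloaded regime, where the servers are essentially always busy. In the NDS regime servers do idle, and controlling the idleness is the main difficulty. Our proof covers $N_n\le n^\alpha$ servers for any $\alpha<1$. It does not cover every sequence $N_n=o(n)$.

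HZZ compare the waiting time and the queue length at each instant. We compare only the times they spend above each level, which is a transient analogue of the distributional Little's law of \citet{HN}. The martingale step in Theorem~\ref{thm:main} comes from \citet{DH}, the renewal representation of the many-server queue from \citet{Reed}, and the two-step plan from HZZ. The limit equations are versions of the multivalued Skorohod problem of \citet{Cepa}.

Section~\ref{sec:model} states the general results, Section~\ref{sec:appl} applies them, and Section~\ref{sec:proofs} proves them. The regulator mappings and two technical propositions are treated in the appendices.

Processes are right continuous with left limits, and $\dto$ denotes weak convergence, in the $J_1$-topology for processes. We write $\|x\|_t=\sup_{s\le t}|x(s)|$ and $\Leb$ for Lebesgue measure. The one-sided reflection map is $\Gamma(z)(t)=z(t)+\sup_{s\le t}z(s)^-$. In convolutions $H*x(t)=\int_{[0,t]}x(t-s)\,dH(s)$, functions are extended by zero to the negative axis. For a distribution function $H$ we put $\bar H=1-H$. The symbols $o_P$ and $O_P$ are uniform in all time and level variables over their stated ranges. ``With high probability'' means with probability tending to one.

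\section{Model and Asymptotic Framework}\label{sec:model}

Consider a sequence of queues indexed by $n$. We omit $n$ from variables attached to individual customers. Customers arrive at times $0<\tau_1\le\tau_2\le\cdots$, counted by $E^n$. Customer $i$ has patience time $\gamma_i\in[0,\infty]$ and offered waiting time $\omega_i\in[0,\infty]$. Put $\sigma_i=\tau_i+\omega_i$. The customer abandons at time $\tau_i+\gamma_i$ if $\gamma_i<\omega_i$, and otherwise enters service at time $\sigma_i$. As in HZZ, customers in the queue at time $0$ never abandon. Let $Q^n(t)$ be the queue length and $G^n(t)$ the number of abandonments by time $t$. Set $\ds Q=Q^n/\sqrt n$ and $\ds G=G^n/\sqrt n$.

\begin{assumption}\label{ass:basic}
{\rm(i)} $\sigma_1\le\sigma_2\le\cdots$, and the initial customers enter service no later than $\sigma_1$.

{\rm(ii)} $\gamma_i$ has distribution $F^n$ and is independent of $(E^n,\gamma_1,\dots,\gamma_{i-1},\omega_1,\dots,\omega_i)$.

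{\rm(iii)} There is $\mu>0$ such that, for all $T,h>0$,
\begin{equation}\label{eq:arr}
 \sup_{t\le T}\Big|\frac{E^n(t+h/\sqrt n)-E^n(t)}{\sqrt n}-\mu h\Big|\dto0 .
\end{equation}
\end{assumption}

Parts (i) and (ii) hold in every first-come first-served $G/GI/N_n+GI$ queue. Indeed, $\omega_i$ is then a function of the initial state, the arrivals, the service data and $\gamma_1,\dots,\gamma_{i-1}$. Part (iii) follows from a functional central limit theorem for $E^n$ with a continuous limit and rate $\lambda^n\sim n\mu$.

Define $f^n$ by \eqref{eq:fn}, with $f^n=0$ on $(-\infty,0)$. For $\Lambda>0$ let $f^n_\Lambda(x)=f^n(x\wedge\Lambda)\wedge\Lambda$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:basic} hold, with $\{F^n\}$ arbitrary, and fix $T,\Lambda,\eta>0$. With high probability the following hold simultaneously for all $0\le s\le t\le T$. First,
\begin{equation}\label{eq:lower}
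 \ds G(t)-\ds G(s)\ge\mu\int_s^t f^n_\Lambda\big(\ds Q(u)/\mu-\eta\big)\,du-\eta .
\end{equation}
Second, if $z=\sup_{[s,t]}\ds Q/\mu+\eta$ satisfies $z\le\Lambda$ and $f^n(z)\le\Lambda$, then
\begin{equation}\label{eq:upper}
 \ds G(t)-\ds G(s)\le\mu\int_s^t f^n_\Lambda\big(\ds Q(u)/\mu+\eta\big)\,du+\eta .
\end{equation}
\end{theorem}

To pass to the limit, suppose that for some nondecreasing $f:(0,\infty)\to[0,\infty]$,
\begin{equation}\label{eq:f}
 f^n(x)\to f(x)\quad\text{at every continuity point $x>0$ of $f$.}
\end{equation}
By Helly's theorem this always holds along a subsequence. Put $f=0$ on $(-\infty,0]$, and
\[
 \varphi(x)=\mu f(x/\mu),\qquad B=\sup\{x:\varphi(x)<\infty\}\in[0,\infty].
\]
The following examples are not covered by HZZ.
\begin{itemize}
\item \emph{Weibull patience.} If $F^n(x)=1-\exp(-(\sqrt nx)^a/\sqrt n)$ with $0<a<1$, then $f(x)=x^a$.
\item \emph{A deadline for a few customers.} If a fraction $p/\sqrt n$ of the customers has patience $d/\sqrt n$, then $f$ jumps by $p$ at $d$.
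\item \emph{A deadline for all.} If $\gamma_i=d/\sqrt n$, then $B=\mu d$, and $\varphi$ is $0$ below $B$ and $\infty$ above it. The case $d=0$ is the loss system.
\end{itemize}

\begin{corollary}\label{cor:main}
Let Assumption~\ref{ass:basic} and \eqref{eq:f} hold with $f$ finite, and let $\|\ds Q\|_T$ be stochastically bounded. If $f$ is continuous on $\R$, then \eqref{eq:HZZ} holds. More generally, \eqref{eq:HZZ} holds if, for every discontinuity $x$ of $f$ and every $\varepsilon>0$,
\[
 \lim_{\eta\downarrow0}\limsup_{n\to\infty}\Prob\big\{\Leb\{u\le T:|\ds Q(u)/\mu-x|\le\eta\}>\varepsilon\big\}=0 .
\]
\end{corollary}

\begin{remark}
The corollary applies to queues that have no process limit. Suppose that all waiting customers are admitted to service at the times $k/\sqrt n$, $k\ge1$. Then $\ds Q$ is a sawtooth between $0$ and $\mu$ with period $1/\sqrt n$. The offered wait is longest when the queue is shortest, so the pointwise Little's law used by HZZ fails. For continuous $f$ the corollary still gives $\ds G(t)\dto\mu t\int_0^1f(x)\,dx$.
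\end{remark}

\begin{remark}
HZZ count a customer with $\gamma_i=\omega_i$ as abandoning. The proof of Theorem~\ref{thm:main} also works under that rule, with its last step applied just before the abandonment epoch. Customers with zero patience then always leave, so $f^n(x)$ should be read as $f^n(0)$ for $x<0$.
\end{remark}

We next describe the limit equations. Let $\psi:\R\to[-\infty,\infty]$ be nondecreasing. For continuous $x$ and $k$ with $k(0)=0$, write $dk\in\psi(x)\,dt$ if
\begin{equation}\label{eq:incl}
 \psi\Big(\big(\min_{[s,t]}x\big)-\Big)\le\frac{k(t)-k(s)}{t-s}\le\psi\Big(\big(\max_{[s,t]}x\big)+\Big)\qquad\text{for all }s<t .
\end{equation}
For $\psi=\varphi$ this forces $x\le B$. Below $B$, the function $k$ grows at a rate between $\varphi(x-)$ and $\varphi(x+)$. At $B$ it may also act as a reflection term. If $\varphi$ is finite and continuous, then \eqref{eq:incl} just says $k(t)=\int_0^t\varphi(x(s))\,ds$. To add reflection at zero we use $\varphi_0$, which equals $\varphi$ on $[0,\infty)$ and $-\infty$ on $(-\infty,0)$.

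\begin{lemma}\label{lem:map}
Let $y$ be continuous with $y(0)\le B$.

{\rm(a)} Let $M$ be nonnegative, nondecreasing and right continuous on $[0,\infty)$. There is a unique continuous pair $(x,g)$ with $dg\in\varphi(x)\,dt$ and
\begin{equation}\label{eq:volterra}
 x(t)=y(t)-g(t)+\int_{[0,t]}\big(x(t-s)^--x(0)^-\big)\,dM(s).
\end{equation}

{\rm(b)} If $B>0$ and $y(0)\ge0$, there is a unique continuous pair $(x,k)$ with $x=y-k$ and $dk\in\varphi_0(x)\,dt$.

We write $(x,g)=\Phi_M(y)$ in {\rm(a)} and $x=\Phi_0(y)$ in {\rm(b)}. Both maps are Lipschitz in $\|\cdot\|_T$ for every $T$.
\end{lemma}

From now on the $n$th system has $N_n$ servers, all of which are busy during each interval $[\tau_i,\sigma_i)$. Let $X^n$ be the number of customers in the system and $\ds X=(X^n-N_n)/\sqrt n$, so that $\ds Q=(\ds X)^+$.

\begin{theorem}\label{thm:map}
Let Assumption~\ref{ass:basic} and \eqref{eq:f} hold. Suppose that $\ds Y\dto\tilde Y$, where $\tilde Y$ is continuous and $\tilde Y(0)\le B$.

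{\rm(a)} If $(\ds X,\ds G)$ satisfies \eqref{eq:volterra} with $y=\ds Y$, then $(\ds X,\ds G)\dto\Phi_M(\tilde Y)$.

{\rm(b)} Suppose that $B>0$, $\tilde Y(0)\ge0$, and $\|\ds Q-\Gamma(\ds Y-\ds G)\|_T\dto0$ for every $T$. Then $\ds Q\dto\tilde X=\Phi_0(\tilde Y)$, and $\{\ds G\}$ is $C$-tight. If in addition $f(0+)=0$, or $\Leb\{t:\tilde X(t)=0\}=0$ almost surely, then $(\ds Q,\ds G)\dto(\tilde X,\tilde G)$, where
\[
 \tilde G(t)=\int_0^t\id{\tilde X>0}\,d(\tilde Y-\tilde X).
\]
\end{theorem}

Unlike Theorem~2.2 of HZZ, this theorem does not assume that the queue length is stochastically bounded. To verify its hypotheses we sometimes need a bound on $\ds G$ before $\ds Y$ is known to converge.

\begin{lemma}\label{lem:apriori}
Let Assumption~\ref{ass:basic} and \eqref{eq:f} hold with $B>0$, and let $\{\ds Y\}$ be $C$-tight. If $t_n\le T$ are random times with $\sup_{t\le t_n}\big(\ds Q(t)-\Gamma(\ds Y-\ds G)(t)\big)^+\dto0$, then $\ds G(t_n)=O_P(1)$.
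\end{lemma}

\section{Diffusion Analysis for $G/GI/N_n+GI$}\label{sec:appl}

In this section the queues are first-come first-served and non-idling. The patience times are i.i.d., independent of everything else, and satisfy \eqref{eq:f}. The service data are independent of $(X^n(0),E^n)$. With $\ds E(t)=(E^n(t)-\lambda^nt)/\sqrt n$, we assume
\begin{equation}\label{eq:HT}
 (\ds X(0),\ds E)\dto(\xi,\tilde E),\qquad \beta^n:=\sqrt n\Big(\frac{\lambda^n}{n\mu}-1\Big)\to\beta\in\R,
\end{equation}
where $\tilde E$ is continuous and $\xi\le B$. Assumption~\ref{ass:basic} then holds. We write $W$ for a standard Brownian motion independent of the other limit variables.

\subsection{$G/GI/1+GI$ in the Traditional Heavy-Traffic Regime}

Here $N_n=1$. The service requirements are i.i.d.\ with mean $1$ and variance $c_s^2$. The server works at speed $n\mu_{\Delta(nt)}$, where $\Delta$ is an independent, stationary, irreducible finite Markov chain with $\E\mu_{\Delta(0)}=\mu$. The processes $\ds\Delta(t)=\sqrt n\int_0^t(\mu_{\Delta(ns)}-\mu)\,ds$ converge to a driftless Brownian motion $\tilde\Delta$ \citep{YZ}.

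\begin{theorem}\label{thm:single}
If $B>0$, then $\ds X\dto\Phi_0(\tilde Y)$, where $\tilde Y(t)=\xi+\tilde E(t)+\beta\mu t-\sqrt\mu\,c_sW(t)-\tilde\Delta(t)$.
\end{theorem}

\begin{proof}
Let $S$ be the renewal process of the service requirements, $\ds S(t)=(S(nt)-nt)/\sqrt n$, and $b^n(t)=\int_0^t\mu_{\Delta(ns)}\id{X^n(s)\ge1}\,ds$. Counting customers gives $\ds Q=\ds Y-\ds G+l^n$, where
\begin{align*}
 \ds Y(t)&=\ds X(0)+\ds X(t)^-+\ds E(t)+\beta^n\mu t-\ds S(b^n(t))-\ds\Delta(t),\\
 l^n(t)&=\sqrt n\Big(\int_0^t\mu_{\Delta(ns)}\,ds-b^n(t)\Big).
\end{align*}
The process $l^n$ is nondecreasing and grows only when $\ds Q=0$. Hence $\ds Q=\Gamma(\ds Y-\ds G)$. The $b^n$ are uniformly Lipschitz and $(\ds X)^-\le n^{-1/2}$, so $\{\ds Y\}$ is $C$-tight. By Lemma~\ref{lem:apriori}, $l^n(T)\le\ds G(T)+\|\ds Y\|_T=O_P(1)$. Thus $b^n(t)\dto\mu t$ locally uniformly, and $\ds Y\dto\tilde Y$. Apply Theorem~\ref{thm:map}(b).
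\end{proof}

\begin{remark}
The inclusion cannot be replaced by an equation. Take deterministic arrivals and service at constant speed, and let $\xi>0$ satisfy $\varphi(\xi-)<\beta\mu<\varphi(\xi+)$. Then $\tilde X\equiv\xi$ and $\tilde G(t)=\beta\mu t$. So the abandonment rate at a jump of $\varphi$ can be any value in the gap.
\end{remark}

\subsection{$G/GI/n+GI$ in the Halfin--Whitt Regime}

Let $H$ be a distribution on $[0,\infty)$ with mean $1/\mu$, and let $H_e(t)=\mu\int_0^t\bar H(s)\,ds$. This subsection and the next use the same service model.

\begin{assumption}\label{ass:service}
The $i$th customer to enter service after time $0$ has service time $(N_n/n)v_i$. The $j$th customer in service at time $0$ has remaining service time $(N_n/n)v^0_j$. All these variables are independent, with $v_i\sim H$ and $v_j^0\sim H_e$.
\end{assumption}

We first record the dynamics, measuring time in units of $N_n/n$ and dropping the index $n$. Let $I(t)$ be the number of idle servers and $I_0=I(0)$. Let $\kappa_1\le\kappa_2\le\cdots$ be the service entry times, counted by $K(t)$, and put $a_i=t-\kappa_i$. Note that $\kappa_i$ is a function of $X(0)$, the arrivals, the patience times, the $v^0_j$ and $v_1,\dots,v_{i-1}$.

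Let $U=\sum_{k\ge0}H^{*k}$ be the renewal function. On $[0,\infty)$ put $M=U-1$ and $w(t)=U(t)-\mu t$. Then
\begin{equation}\label{eq:ren}
 H*U=U-1,\qquad H_e*U(t)=\mu t,\qquad w-H*w=\bar H_e .
\end{equation}
Below, $j$ runs over $1,\dots,N-I_0$. Define $\cM=\cM_0+\cM_1$ and $Z=U*\cM$, where
\[
 \cM_0(t)=\sum_j\big(\id{v^0_j\le t}-H_e(t)\big),\qquad
 \cM_1(t)=\sum_{i\le K(t)}\big(\id{v_i\le a_i}-H(a_i)\big).
\]

\begin{lemma}\label{lem:dyn}
Let $\chi$ be right continuous, locally of bounded variation, and zero on $(-\infty,0)$. Then
\begin{equation}\label{eq:test}
 \int_{[0,t]}I(t-s)\,d\chi(s)=I_0\chi(t)+\sum_j\chi(t-v^0_j)+\sum_{i\le K(t)}\big(\chi(a_i-v_i)-\chi(a_i)\big).
\end{equation}
In particular, with $\ell=U*I$,
\begin{equation}\label{eq:K}
 K(t)=\mu Nt+Z(t)+I_0w(t)-\ell(t).
\end{equation}
\end{lemma}

\begin{proof}
We have $I(t)=I_0+\sum_j\id{v_j^0\le t}+\sum_i(\id{\kappa_i+v_i\le t}-\id{\kappa_i\le t})$. Convolving with $d\chi$ gives \eqref{eq:test}. For \eqref{eq:K}, take $\chi=U$ and use \eqref{eq:ren} together with
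\begin{equation}\label{eq:Z}
 Z(t)=\sum_j\big(U(t-v_j^0)-\mu t\big)+\sum_{i\le K(t)}\big(U(a_i-v_i)-H*U(a_i)\big).\qedhere
\end{equation}
\end{proof}

Now let $N_n=n$. The next proposition is proved in Appendix~\ref{app:HW}.

\begin{proposition}\label{prop:HW}
Under Assumption~\ref{ass:service} with $N_n=n$, $(\ds X(0),\ds E,\cM/\sqrt n)\dto(\xi,\tilde E,\tilde{\cM})$. Here $\tilde{\cM}$ is a continuous centered Gaussian process, independent of $(\xi,\tilde E)$, with covariance
\[
 H_e(s)\bar H_e(t)+\mu\int_0^sH(s-u)\bar H(t-u)\,du,\qquad s\le t .
\]
\end{proposition}

\begin{theorem}\label{thm:HW}
Let Assumption~\ref{ass:service} hold with $N_n=n$, and let $B\in[0,\infty]$ be arbitrary. Then $(\ds X,\ds G)\dto\Phi_M(\tilde Y)$, where
\[
 \tilde Y(t)=\xi+\tilde E(t)+(\beta+\xi^-)\mu t-U*\tilde{\cM}(t).
\]
\end{theorem}

\begin{proof}
Substitute \eqref{eq:K} and $\ell=I+M*I$ into $X-n=Q(0)+E-G-K-I$. This shows that $(\ds X,\ds G)$ satisfies \eqref{eq:volterra} with
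\[
 \ds Y(t)=\ds X(0)+\ds E(t)+\big(\beta^n+\ds X(0)^-\big)\mu t-U*\cM(t)/\sqrt n .
\]
Convolution with $U$ is continuous in $\|\cdot\|_T$, and it preserves the continuity of functions vanishing at $0$. So $\ds Y\dto\tilde Y$ by Proposition~\ref{prop:HW}, and Theorem~\ref{thm:map}(a) applies.
\end{proof}

\begin{remark}
Taking $\gamma_i=0$ gives the limit for the $G/GI/n/0$ loss system. The theorem also holds for a waiting room of size $m_n$ with $m_n/\sqrt n\to B<\infty$ and no abandonment. Then $G^n$ counts blocked customers, and $\varphi$ is $0$ below $B$ and $\infty$ above it. Indeed, the proof uses only two facts about $G^n$: it grows only when all servers are busy, and it satisfies Proposition~\ref{prop:cons} below. Both are immediate in this model if departures are processed before simultaneous arrivals.
\end{remark}

\subsection{$G/GI/n^\alpha+GI$ in the NDS Regime}

\begin{assumption}\label{ass:NDS}
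Assumption~\ref{ass:service} holds, $1\le N_n\le n^\alpha$ for some $\alpha\in[0,1)$, and $c_s^2=\mu^2\operatorname{Var}(v_1)<\infty$. Moreover $B>0$ and $\xi\ge0$.
\end{assumption}

The distribution $H$ may be lattice or singular. Let $S(k)=\sum_{i\le k}(1-\mu v_i)$, and in the original time scale define
\[
 \ds Y(t)=\ds Q(0)+\ds E(t)+\beta^n\mu t-S(\lfloor n\mu t\rfloor)/\sqrt n .
\]
The next proposition says that the $N_n$ servers act as one fast server. It is proved in Appendix~\ref{app:NDS}.

\begin{proposition}\label{prop:NDS}
Under Assumption~\ref{ass:NDS}, for every $T$,
\[
 \|\ds Q-\Gamma(\ds Y-\ds G)\|_T\dto0\qquad\text{and}\qquad\|(\ds X)^-\|_T\dto0 .
\]
\end{proposition}

\begin{theorem}\label{thm:NDS}
Under Assumption~\ref{ass:NDS}, $\ds X\dto\Phi_0(\tilde Y)$, where
\[
 \tilde Y(t)=\xi+\tilde E(t)+\beta\mu t-\sqrt\mu\,c_sW(t).
\]
\end{theorem}

\begin{proof}
Donsker's theorem gives $\ds Y\dto\tilde Y$. Apply Proposition~\ref{prop:NDS} and Theorem~\ref{thm:map}(b).
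\end{proof}

For exponential $H$ and locally Lipschitz $f$ this is Theorem~3.3 of HZZ. Without abandonment the limit is $\Gamma(\tilde Y)$, which is a reflected Brownian motion when $\tilde E$ is Brownian.

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:map}, Corollary \ref{cor:main} and Lemma \ref{lem:apriori}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta=n^{-1/2}$ and $\hat f=f^n_\Lambda$. The measure $d\hat f$ lives on $[0,\Lambda]$ and has mass at most $\Lambda$. By monotonicity, \eqref{eq:arr} holds uniformly for bounded $h$. Summing it over consecutive intervals gives $E^n(t)/n=\mu t+o_P(1)$. All times below lie in $[0,T+1]$.

\emph{Step 1: marking.} Using independent extra randomization at the atoms of $F^n$, take uniform variables $\zeta_i$ such that $\gamma_i\le x$ if and only if $\zeta_i\le F^n(x)$. Each $\zeta_i$ is independent of $(E^n,\zeta_1,\dots,\zeta_{i-1},\omega_1,\dots,\omega_i)$. Call customer $i$ \emph{marked} if $\zeta_i\le\theta\hat f(\Lambda)$. Then
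\[
 \Prob\{i\text{ is marked},\ \sqrt n\gamma_i\le x\}=\theta\hat f(x),
\]
and marked customers have $\gamma_i\le\Lambda\theta$. Call $y\in[0,\Lambda]$ \emph{admissible} if $f^n(y)\le\Lambda$. For admissible $y$, every customer with $\gamma_i\le y\theta$ is marked. If $x$ is in the support of $d\hat f$, then every $y\in[0,x)$ is admissible.

By Kolmogorov's inequality, the number of marked customers among the first $k$ is $k\theta\hat f(\Lambda)+O_P(n^{1/4})$, uniformly in $k\le Cn$. Hence only $o_P(\sqrt n)$ marked customers arrive in any interval of length $O(\theta)$.

Let $J_i$ indicate that customer $i$ is marked and $\gamma_i<\omega_i$. Its conditional mean is
\[
 p_i=\theta\int\id{x<\sqrt n\omega_i}\,d\hat f(x)\le\theta\Lambda .
\]
By Doob's inequality, $\max_{k\le Cn}|\sum_{i\le k}(J_i-p_i)|=O_P(n^{1/4})$. Let $G^\circ(t)$ count the marked customers who have abandoned by time $t$. It differs from $\sum_{i\le E^n(t)}J_i$ only through marked arrivals in $(t-\Lambda\theta,t]$. Therefore
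\begin{equation}\label{eq:Gcirc}
 \theta\big(G^\circ(t)-G^\circ(s)\big)=\int A(x)\,d\hat f(x)+o_P(1),\qquad
 A(x)=\frac1n\#\{i:s<\tau_i\le t,\ \sqrt n\omega_i>x\}.
\end{equation}

\emph{Step 2: two bounds on the queue.} We claim that
\begin{align}
 \tau_i+y\theta\le u<\sigma_i,\ \ y\text{ admissible}\quad&\Longrightarrow\quad\ds Q(u)\ge\mu y-o_P(1),\label{eq:Qlow}\\
 \sigma_i\le u\le\tau_i+y\theta,\ \ y\le\Lambda+\eta\quad&\Longrightarrow\quad\ds Q(u)\le\mu y+o_P(1).\label{eq:Qup}
\end{align}
In \eqref{eq:Qlow}, every customer $j$ arriving in $(u-y\theta,u]$ has $j>i$, and so $\sigma_j>u$. Such a customer is in the queue at time $u$ unless it is marked. In \eqref{eq:Qup}, everyone in the queue at time $u$ has index larger than $i$, and so arrived in $[u-y\theta,u]$. Both claims now follow from \eqref{eq:arr}.

\emph{Step 3: occupation times.} We show that, uniformly for $x$ in the support of $d\hat f$,
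\begin{equation}\label{eq:occ}
\begin{aligned}
 A(x)&\le\mu\Leb\{u\in[s,t]:\ds Q(u)/\mu+\eta\ge x\}+o_P(1),\\
 A(x)&\ge\mu\Leb\{u\in[s,t]:\ds Q(u)/\mu-\eta\ge x\}-o_P(1).
\end{aligned}
\end{equation}
Let $h=\eta/3$, and cut time into the blocks $\mathcal B_j=(jh\theta,(j+1)h\theta]$. Each block contains $(\mu+o_P(1))\,n\Leb(\mathcal B_j)$ arrivals.

The upper bound is trivial for $x\le\eta$. Let $x>\eta$, and suppose that $\mathcal B_j$ contains an arrival $i$ with $\sqrt n\omega_i>x$. Every $u$ in the shifted block $\mathcal B_j+(x-h)\theta$ satisfies $\tau_i+(x-2h)\theta\le u<\sigma_i$. By \eqref{eq:Qlow}, with high probability $\ds Q/\mu\ge x-\eta$ on all these shifted blocks. The shifted blocks are disjoint. Those coming from blocks that meet $(s,t]$ lie in $[s,t]$, apart from a set of measure $O(\theta)$. This proves the upper bound.

Suppose instead that $\mathcal B_j$ contains an arrival $i$ with $\sqrt n\omega_i\le x$. Every $u\in\mathcal B_j+(x+h)\theta$ satisfies $\sigma_i\le u\le\tau_i+(x+2h)\theta$. By \eqref{eq:Qup}, with high probability $\ds Q/\mu<x+\eta$ on all these shifted blocks. As before,
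\[
 \frac1n\#\{i:s<\tau_i\le t,\ \sqrt n\omega_i\le x\}\le\mu\Leb\{u\in[s,t]:\ds Q(u)/\mu-\eta<x\}+o_P(1).
\]
Subtracting from $(E^n(t)-E^n(s))/n=\mu(t-s)+o_P(1)$ gives the lower bound.

\emph{Step 4: conclusion.} Integrate \eqref{eq:occ} against $d\hat f$ and use \eqref{eq:Gcirc}. This gives \eqref{eq:lower} and \eqref{eq:upper} for $\theta G^\circ$, with no condition on $z$. The increments of $G^n$ dominate those of $G^\circ$, so \eqref{eq:lower} follows.

Now suppose that $z$ is admissible and that customer $i$ abandons at time $u=\tau_i+\gamma_i\in(s,t]$. Then $u<\sigma_i$. If $\gamma_i\ge z\theta$, then \eqref{eq:Qlow} gives $\ds Q(u)\ge\mu z-o_P(1)$, whereas $\ds Q(u)\le\mu(z-\eta)$. So with high probability all such customers have $\gamma_i<z\theta$ and are marked. Then $G^n$ and $G^\circ$ have the same increment over $(s,t]$, and \eqref{eq:upper} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
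Fix $\varepsilon>0$, and choose $z_0$ so that $\|\ds Q\|_T\le\mu z_0$ with probability at least $1-\varepsilon$ for large $n$. Take $\eta\in(0,1)$ and $\Lambda>z_0+2+f(z_0+2)$. By \eqref{eq:f} and monotonicity, for large $n$,
\[
 f(x-\eta)-\eta\le f^n(x)\le f(x+\eta)+\eta\qquad\text{for all }x\le z_0+1 .
\]
By Theorem~\ref{thm:main}, outside an event of probability $\varepsilon+o(1)$, the supremum in \eqref{eq:HZZ} is at most
\[
 \mu\int_0^T\big[f(\ds Q(u)/\mu+2\eta)-f(\ds Q(u)/\mu-2\eta)\big]\,du+(1+\mu T)\eta .
\]
On $(-\infty,z_0+2]$, split $f$ into finitely many jumps and a nondecreasing function whose jumps are smaller than $\varepsilon$. For small $\eta$, the second part contributes at most $2\varepsilon\mu T$. The first part is controlled by the occupation-time hypothesis. Let $n\to\infty$, then $\eta\downarrow0$, then $\varepsilon\downarrow0$.
\end{proof}

For Theorem~\ref{thm:map} we need an approximate form of \eqref{eq:incl}. Call a sequence of paths $(x_n,k_n)$ \emph{$\psi$-consistent} on $[0,T]$ if $k_n(0)\to0$ and the following hold for all real $c$ and $r$. The suprema are over intervals $[s,t]\subset[0,T]$.
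\begin{itemize}
\item[(A1)] If $r>\psi(c+)$, then $\sup\{(k_n(t)-k_n(s)-r(t-s))^+:x_n\le c\text{ on }[s,t]\}\to0$.
\item[(A2)] If $r<\psi(c-)$, then $\sup\{(k_n(t)-k_n(s)-r(t-s))^-:x_n\ge c\text{ on }[s,t]\}\to0$.
\item[(A3)] The largest jump of $k_n$ on $[0,T]$ tends to $0$.
\end{itemize}
It suffices to check rational $c$ and $r$.

\begin{proposition}\label{prop:cons}
Under Assumption~\ref{ass:basic} and \eqref{eq:f}, the sequence $(\ds X,\ds G)$ satisfies {\rm(A1)--(A3)} with $\psi=\varphi$ and with convergence in probability. Moreover,
\begin{equation}\label{eq:jumps}
 \sup_{t\le T}\big(\ds G(t+1/n)-\ds G(t-)\big)\dto0 .
\end{equation}
\end{proposition}

\begin{proof}
For $c<0$, (A1) holds because no one abandons while a server is idle. For $c\ge0$ and small $\eta$, we have $\limsup_n\mu f^n(c/\mu+\eta)<r$. So (A1) follows from \eqref{eq:upper} with $\Lambda$ large.

For $c\le0$, (A2) holds because $r<0$. For $c>0$ and small $\eta$, we have $\liminf_n\mu f^n(c/\mu-\eta)>r$. So (A2) follows from \eqref{eq:lower} with $\Lambda$ large.

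It remains to prove \eqref{eq:jumps}, which implies (A3). Let $m_n$ be the largest number of arrivals in a closed interval of length $2/n$ ending before time $T+3$. By \eqref{eq:arr}, $m_n=o_P(\sqrt n)$. Fix $J=[k/n,(k+2)/n]$ with $k\le nT$. Given $E^n$, the count $\#\{i:\tau_i+\gamma_i\in J\}$ is a sum of independent indicators with mean
\[
 \int\#\{i:\tau_i\in J-x\}\,dF^n(x)\le m_n .
\]
By Chernoff's bound, it exceeds $\delta\sqrt n$ with conditional probability at most $\exp(2m_n-\delta\sqrt n)$. A union bound over the $O(n)$ values of $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Consider the countably many suprema in (A1)--(A3), for rational $c,r$ and integer $T$. In case (b), add the errors $\|\ds Q-\Gamma(\ds Y-\ds G)\|_T$. All of these tend to $0$ in probability. Apply the Skorohod representation theorem to them together with $\ds Y$, and attach $(\ds X,\ds G)$ through its conditional law. We may then work with fixed paths $(x_n,g_n,y_n)$ such that $(x_n,g_n)$ is $\varphi$-consistent and $y_n\to y$ locally uniformly. Part (a) now follows from \eqref{eq:stab} in Appendix~\ref{app:map}.

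For (b), write $q_n=\Gamma(y_n-g_n)=y_n-g_n+l_n$ and $k_n=g_n-l_n$. Since $\|q_n-x_n^+\|_T\to0$, the pair $(q_n,g_n)$ satisfies (A1) for $c\ge0$ and (A2) for $c>0$. These properties pass to $(q_n,k_n)$, because $l_n$ is nondecreasing and is constant while $q_n>0$. For $\psi=\varphi_0$ the other values of $c$ impose no condition. The jumps of $l_n$ are bounded by those of $y_n-g_n$, and $l_n(0)=y_n(0)^-\to0$. So $(q_n,k_n)$ is $\varphi_0$-consistent. Lemma~\ref{lem:comp} gives $q_n\to x=\Phi_0(y)$ and $k_n\to k=y-x$, uniformly on $[0,T]$.

On the open set $\{x>0\}$ the function $k$ is locally nondecreasing, so $g(t)=\int_0^t\id{x>0}\,dk$ is well defined. Fix $\eta\in(0,B)$. Split $[0,T]$ into finitely many closed intervals, on each of which either $x>0$ or $x<\eta$.

On an interval of the first kind, $l_n$ is eventually constant. There the increments of $g_n$ converge uniformly to those of $g$. On an interval of the second kind, the increments of both $g_n$ and $g$ over $[s,t]$ lie between $0$ and $\varphi(\eta+)(t-s)+o(1)$. Hence $\{g_n\}$ is asymptotically equicontinuous, and
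\[
 \limsup_n\|g_n-g\|_T\le\varphi(\eta+)\Leb\{t\le T:x(t)<\eta\}.
\]
As $\eta\downarrow0$, the right side tends to $\varphi(0+)\Leb\{t\le T:x(t)=0\}$. This proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Write $q=\Gamma(\ds Y-\ds G)=\ds Y-\ds G+l$. Since $\ds G\le\ds Y+l$, it suffices to bound $l(t_n)$. Fix $c\in(0,B)$, a finite $r>\varphi(c+)$, and $\varepsilon>0$. Choose a finite partition of $[0,T]$ such that, for large $n$ and with probability at least $1-\varepsilon$, $\ds Y$ oscillates by at most $c/4$ on each closed piece.

Consider the part of one piece that lies in $[0,t_n]$, and let $s$ be the first time in it at which $q\le c/4$. Before $s$, the process $l$ is constant. At $s$ it jumps by at most $c/4+o_P(1)$, by (A3). After $s$ we have $q\le c/2$, because $\ds G$ is nondecreasing, and so $\ds X\le c$ with high probability. By (A1), $\ds G$ then grows by at most $rT+1$, and hence $l$ grows by at most $rT+1+c/4$. Sum over the pieces and note that $l(0)=\ds Y(0)^-=O_P(1)$.
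\end{proof}

\appendix

\section{Regulator Mappings}\label{app:map}

\begin{lemma}\label{lem:comp}
Let $dk\in\psi(x)\,dt$, and let $(x_n,k_n)$ be $\psi$-consistent on $[0,T]$. Put $z=x+k$ and $z_n=x_n+k_n$. Then, uniformly in $t\le T$,
\[
 \|k_n-k\|_t\le\|z_n-z\|_t+o(1).
\]
\end{lemma}

\begin{proof}
Let $d_n=k_n-k$ and fix $\eta>0$. We first show that
\begin{equation}\label{eq:mono}
 \sup\{(d_n(u)-d_n(s))^+:x_n\le x-\eta\text{ on }[s,u]\subset[0,T]\}\to0 .
\end{equation}
Split $[0,T]$ into $J$ closed intervals on which $x$ oscillates by at most $\eta/2$. Let $c_j$ be the minimum of $x$ on the $j$th interval. By \eqref{eq:incl}, $\psi(c_j-)<\infty$.

Given $\delta>0$, uniform continuity provides $R$ with $|k(u)-k(s)|\le R|u-s|+\delta$ on $[0,T]$. Put $r_j=\max\{\psi(c_j-),-R\}$. For $[s,u]$ inside the $j$th interval, $k(u)-k(s)\ge r_j(u-s)-\delta$. If also $x_n\le x-\eta$ on $[s,u]$, then $x_n\le c_j-\eta/2$ there. So for large $n$, (A1) gives $k_n(u)-k_n(s)\le(r_j+\delta)(u-s)+\delta$. The supremum in \eqref{eq:mono} is thus eventually at most $(T+2J)\delta$, which proves \eqref{eq:mono}.

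Now let $\rho=\|z_n-z\|_t$, and suppose that $d_n(u)>\rho+2\eta$ for some $u\le t$. For large $n$ we have $d_n(0)<\eta$. Let $s=\sup\{s'\le u:d_n(s')\le\rho+\eta\}$. By (A3), $d_n(s)\le\rho+\eta+o(1)$. On $[s,u]$ we have $d_n\ge\rho+\eta$, and hence $x_n-x=z_n-z-d_n\le-\eta$. By \eqref{eq:mono}, $d_n(u)\le\rho+\eta+o(1)$. This is a contradiction once $n$ exceeds a threshold that does not depend on $t$.

The lower bound on $d_n$ follows by applying the same argument to $(-x,-k)$, $(-x_n,-k_n)$ and $c\mapsto-\psi(-c)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:map}]
Let $\psi$ be $\varphi$ or $\varphi_0$. We first solve $x=z-k$, $dk\in\psi(x)\,dt$, for continuous $z$ with $z(0)$ in the closure of the set where $\psi$ is finite. A constant sequence of solutions is $\psi$-consistent. So Lemma~\ref{lem:comp} shows that any two solutions satisfy
\begin{equation}\label{eq:lip}
 \|k_1-k_2\|_t\le\|z_1-z_2\|_t,\qquad\|x_1-x_2\|_t\le2\|z_1-z_2\|_t .
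\end{equation}

Suppose that $z$ is linear with slope $c$, and put $x_0=z(0)$. If $\psi(x_0-)\le c\le\psi(x_0+)$, take $x\equiv x_0$. If $\psi(x_0+)<c$, define $x$ by $\int_{x_0}^{x(t)}du/(c-\psi(u))=t$ until it reaches $\sup\{u:\psi(u)<c\}$, and keep it constant afterwards. The case $\psi(x_0-)>c$ is symmetric. In each case $k=z-x$ is absolutely continuous with derivative in $[\psi(x-),\psi(x+)]$, so \eqref{eq:incl} holds.

Concatenation gives a solution for piecewise linear $z$. Property \eqref{eq:incl} survives uniform limits, because $\psi(\cdot-)$ is lower semicontinuous and $\psi(\cdot+)$ is upper semicontinuous. So \eqref{eq:lip} extends existence to all continuous $z$. This proves (b).

For (a), first let $M(0)=0$. Denote the solution map just constructed for $\psi=\varphi$ by $x=\Psi(z)$. Choose $\lambda$ with $\int_{[0,T]}e^{-\lambda s}\,dM(s)\le1/4$. Consider the map
\[
 x\mapsto\Psi\big(y+M*(x^--y(0)^-)\big)
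\]
on the continuous functions with $x(0)=y(0)$. By \eqref{eq:lip}, it is a contraction in the norm $\sup_{t\le T}e^{-\lambda t}\|x\|_t$. This gives existence and uniqueness.

Next let $(x_n,g_n)$ be $\varphi$-consistent and satisfy \eqref{eq:volterra} with $y_n$ in place of $y$. By Lemma~\ref{lem:comp}, both $\|g_n-g\|_t$ and $\frac12\|x_n-x\|_t$ are at most
\[
 (1+M(T))\|y_n-y\|_T+\int_{[0,t]}\|x_n-x\|_{t-s}\,dM(s)+o(1).
\]
Multiply by $e^{-\lambda t}$ and take the supremum over $t\le T$. This yields
\begin{equation}\label{eq:stab}
 \|x_n-x\|_T+\|g_n-g\|_T\le C\|y_n-y\|_T+o(1),
\end{equation}
where $C$ depends only on $M$ and $T$. For constant sequences this is the Lipschitz property.

If $m_0=M(0)>0$, put $\hat x=x-m_0x^-$. Then $\hat x$ satisfies \eqref{eq:volterra} with $y$ replaced by $y-m_0y(0)^-$ and $M$ replaced by $(M-m_0)/(1+m_0)$. The substitution only rescales the negative axis, where $\varphi=0$. It therefore preserves both the inclusion and consistency, and the previous case applies.
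\end{proof}

\section{Technical Proofs}

\subsection{Proof of Proposition \ref{prop:HW}}\label{app:HW}

We use Lemma~3.4 of HZZ, which builds on \citet{KP}. It states the following. Suppose that $(\kappa_1,\dots,\kappa_k)$ is independent of $(v_i)_{i\ge k}$ for every $k$, and that $K(t)/n\dto\mu t$. Then $\cM_1/\sqrt n$ is within $o_P(1)$, uniformly on $[0,T]$, of the same expression with $\kappa_i$ replaced by $i/(n\mu)$. Moreover, it converges to a continuous centered Gaussian process with covariance $\mu\int_0^sH(s-u)\bar H(t-u)\,du$ for $s\le t$.

Since $I_0=O_P(\sqrt n)$, the process $\cM_0/\sqrt n$ is within $o_P(1)$ of the empirical process of $v^0_1,\dots,v^0_n$. That process converges to a Brownian bridge composed with $H_e$. The two approximating processes are independent of each other and of $(X(0),E)$. So it remains to prove the fluid limit $K(t)/n\dto\mu t$.

We first show that $\|\cM\|_T=o_P(n)$. For $\cM_0$ this is the Glivenko--Cantelli theorem. With high probability $K(T)\le m$, where $m=O(n)$ is a multiple of a fixed integer $J$. Split $\{1,\dots,m\}$ into $J$ equal blocks. The $a_i$ are nonincreasing in $i$. By the Glivenko--Cantelli theorem, a block with first index $i'$ and last index $i''$ contributes at most
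\[
 \frac mJ\big(H(a_{i'})-H(a_{i''})\big)+o_P(n)
\]
to $|\cM_1(t)|$, uniformly in $t$. These bounds sum to at most $m/J+o_P(n)$, and $J$ is arbitrary.

Put $d(t)=\mu nt-K(t)$. By \eqref{eq:ren} and \eqref{eq:K}, and by counting customers,
\[
 d-H*d=I-\cM-I_0\bar H_e=I+o_P(n),\qquad d=G+Q+o_P(n).
\]
Let $d^*(t)=\sup_{s\le t}d(s)^+$. If $I(t)=0$, then $d(t)\le H*d^*(t)+o_P(n)$.

If $I(t)>0$, then $Q(t)=0$, so $d(t)=G(t)+o_P(n)$. Either $G(t)=0$, or $G(t)=G(t')$ for the last abandonment epoch $t'\le t$. In the second case $I(t')=0$, and so
\[
 G(t')\le d(t')+o_P(n)\le H*d^*(t)+o_P(n).
\]
Thus $d^*\le H*d^*+o_P(n)$ on $[0,T]$. Iterating gives $d^*(T)\le U(T)\,o_P(n)$. Since also $d\ge-o_P(n)$, the fluid limit follows. \qed

\subsection{Proof of Proposition \ref{prop:NDS}}\label{app:NDS}

We use the time unit and notation of Lemma~\ref{lem:dyn}. The horizon becomes $L=nT/N$, which tends to infinity. Put $m=\lceil2\mu nT\rceil$, and fix exponents
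\[
 \frac{1+\alpha}2<p<1,\qquad\frac p2<q<\frac12 .
\]
Constants $C,c>0$ do not depend on $n$.

Let $c_0=\mu^2\E v_1^2$. By Wald's identity, $w(t)/\mu$ is the mean overshoot of level $t$ by a random walk with steps of law $H$. The inequality of \citet{Lorden} bounds this mean by $\E v_1^2/\E v_1$. Hence $0\le w\le c_0$. Finite variance also gives $\bar H(s)=o(s^{-2})$ and $\bar H_e(s)=o(s^{-1})$.

Define
\[
 Y(t)=Q(0)+E(t)-\mu Nt-S(\lfloor\mu Nt\rfloor),\qquad \ell^*(t)=\sup_{s\le t}(G(s)-Y(s))^+ .
\]
Then $Y(t)=\sqrt n\,\ds Y(tN/n)$, and $\hat Q:=Y-G+\ell^*=\Gamma(Y-G)$. By \eqref{eq:K},
\begin{equation}\label{eq:QR}
 Q=Y-G+\ell-R,\qquad R(t)=Z(t)+I_0w(t)-S(\lfloor\mu Nt\rfloor).
\end{equation}
We show that $R$ is small outside a set of times of very small measure, and that this is enough to compare $Q$ with $\hat Q$.

\paragraph{Step 1: crude bounds.}
With high probability $K(L)\le Q(0)+E(L)\le m$. The work done by time $t$ is
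\[
 Nt-\int_0^tI(s)\,ds=\sum_j(v_j^0\wedge t)+\sum_{i\le K(t)}(v_i\wedge a_i).
\]
The first sum is $O_P(N)$, since $H_e$ has a finite mean. At most $N$ terms of the second sum have $v_i>a_i$. By the Cauchy--Schwarz inequality, that sum is within $(N\sum_{i\le m}v_i^2)^{1/2}$ of $\sum_{i\le K(t)}v_i=(K(t)-S(K(t)))/\mu$. Hence, for $t\le L$,
\[
 \mu Nt-K(t)=\mu\int_0^tI(s)\,ds+O_P(\sqrt{nN}).
\]
If $I(t)>0$, then $K(t)=Q(0)+E(t)-G(t)$, and so $\mu\int_0^tI\le G(t)+O_P(\sqrt{nN})$. This bound extends to all $t\le L$, because the integral is continuous and grows only when $I>0$.

Let $t_n=L\wedge\inf\{t:G(t)>n^p\}$. By \eqref{eq:jumps}, $G(t_n)\le n^p+o_P(\sqrt n)$. Also $\sqrt{nN}=o(n^p)$. So the event $\mathcal E_n$ on which
\begin{equation}\label{eq:crude}
 K(L)\le m,\qquad\mu\int_0^{t_n}I(s)\,ds\le2n^p,\qquad\sup_{t\le t_n}|K(t)-\mu Nt|\le3n^p
\end{equation}
has probability tending to one.

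\paragraph{Step 2: the unbounded part of the noise.}
Write $R_\chi(t)=\sum_{i\le K(t)}(\chi(a_i-v_i)-H*\chi(a_i))$. In \eqref{eq:Z}, substitute $U(s)=\mu s^++w(s)$ and $(a-v)^+=a-v+(v-a)^+$. This gives
\[
 Z(t)=S(K(t))+\mu\int_0^t\cM_0(s)\,ds+\mu R_1(t)+R_0(t)+R_w(t),
\]
where
\begin{align*}
 R_0(t)&=\sum_j\big(w(t-v_j^0)-H_e*w(t)\big),\\
 R_1(t)&=\int_0^\infty\big[\Xi_s(K(t))-\Xi_s(K(t-s))\big]\,ds,\qquad
 \Xi_s(k)=\sum_{i\le k}\big(\id{v_i>s}-\bar H(s)\big).
\end{align*}
By \eqref{eq:crude} and Donsker's theorem, $S(K(t))-S(\lfloor\mu Nt\rfloor)=o_P(\sqrt n)$ on $[0,t_n]$. Since $\xi\ge0$, we have $I_0w=o_P(\sqrt n)$. Also
\[
 \E\int_0^L|\cM_0(s)|\,ds\le\int_0^L\big(N\bar H_e(s)\big)^{1/2}\,ds=o(\sqrt{NL})=o(\sqrt n).
\]
We next show that $R_1=o_P(\sqrt n)$ on $[0,t_n]$. Work on $\mathcal E_n$ and split its integral into three ranges.

For $s>\sqrt n$, use $\E\max_{k\le m}|\Xi_s(k)|\le2m\bar H(s)$. This range contributes at most $4m\int_{\sqrt n}^\infty\bar H=o(\sqrt n)$ in mean.

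For $L<s\le\sqrt n$, we have $K(t-s)=0$. This range, if nonempty, contributes a centered random walk evaluated at $K(t)$. Its steps have variance at most $\E[v_1^2;v_1>L]\to0$. By Kolmogorov's inequality the contribution is $o_P(\sqrt n)$.

For $s\le L\wedge\sqrt n$, \eqref{eq:crude} gives $K(t)-K(t-s)\le j_s:=\lceil\mu Ns+6n^p\rceil$, and $j_s\le m$ for large $n$. Let $\Omega_s$ be the largest absolute increment of $\Xi_s$ over at most $j_s$ steps within $[0,m]$. Each such increment lies in one of at most $Cm/j_s$ fixed windows of length $2j_s$. We have $\E\,\Xi_s(j)^4\le3(j\bar H(s))^2+j\bar H(s)$. So Doob's inequality gives $\E\Omega_s^4\le C(nj_s\bar H(s)^2+n\bar H(s))$. Therefore
\begin{align*}
 \int_0^{L\wedge\sqrt n}\E\Omega_s\,ds
 &\le C(nN)^{1/4}\int_0^Ls^{1/4}\bar H(s)^{1/2}\,ds+Cn^{(1+p)/4}\int_0^{\sqrt n}\bar H(s)^{1/2}\,ds+Cn^{1/4}\int_0^{\sqrt n}\bar H(s)^{1/4}\,ds\\
 &=o\big((nNL)^{1/4}\big)+O\big(n^{(1+p)/4}\log n\big)+o(\sqrt n)=o(\sqrt n).
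\end{align*}
We conclude that $R=R_0+R_w+o_P(\sqrt n)$ on $[0,t_n]$.

\paragraph{Step 3: the bounded part of the noise.}
Fix a deterministic $t\le L$ and a bounded function $\chi$ vanishing on $(-\infty,0)$. On $\{K(L)\le m\}$, $R_\chi(t)$ is the terminal value of an $m$-step martingale with the bounded increments
\[
 \id{\kappa_i\le t}\big(\chi(a_i-v_i)-H*\chi(a_i)\big).
\]
For $\chi=w$, its predictable variation is $V(t)=\sum_{i\le K(t)}\rho(a_i)$, where $\rho=H*(w^2)-(H*w)^2$.

From now on let $\chi=w^2-2c_0w$. Since $0\le H*w\le w\le c_0$,
\[
 \rho=H*(w^2)-w^2+(w-H*w)(w+H*w)\le H*\chi-\chi .
\]
Also $|\chi|\le c_0^2$ and $|d\chi|\le2c_0|dw|\le2c_0(dU+\mu\,ds)$. Applying \eqref{eq:test} to $\chi$ gives
\[
 V(t)\le c_0^2N+|R_\chi(t)|+2c_0\Big(\ell(t)+\mu\int_0^tI(s)\,ds\Big).
\]
Applying \eqref{eq:test} to $w$, and using $H*w\le w$, gives
\[
 \ell(t)-\mu\int_0^tI(s)\,ds\le c_0N+R_w(t).
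\]
So on $\mathcal E_n\cap\{t\le t_n\}$ we have $V(t)\le C(n^p+|R_w(t)|+|R_\chi(t)|)$.

By Azuma's inequality, both martingales end in $[-n^p,n^p]$ except with probability $4\exp(-cn^{2p-1})$. We now use the inequality of \citet{Freedman}. For a martingale with increments bounded by $b$, the probability that it ends outside $(-x,x)$ with predictable variation at most $v$ is at most $2\exp(-x^2/(2v+2bx))$. Hence
\[
 \Prob\{\mathcal E_n,\ t\le t_n,\ |R_w(t)|>n^q\}\le4\exp(-cn^{2p-1})+2\exp(-cn^{2q-p}).
\]
By Hoeffding's inequality, $\Prob\{|R_0(t)|>n^q\}\le2\exp(-cn^{2q-p})$.

Put $e(t)=\id{t\le t_n}(|R_w(t)|+|R_0(t)|-2n^q)^+$. On $\mathcal E_n$ we have $e\le Cn$. By Fubini's theorem and Markov's inequality, $\int_0^Le(t)\,dt\le n^{-5}$ with high probability. Together with Step~2, this gives a random constant $\varepsilon_n\ge0$ such that
\begin{equation}\label{eq:Rbound}
 |R|\le\varepsilon_n+e\quad\text{on }[0,t_n],\qquad\varepsilon_n=o_P(\sqrt n).
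\end{equation}
Call a time $t\le t_n$ \emph{good} if $U*e(t)\le1$. We have $\int_0^LU*e\le U(L)\int_0^Le$ and $U(L)\le Cn$. So with high probability, every subinterval of $[0,t_n]$ of length $n^{-2}$ contains a good time.

\paragraph{Step 4: comparing $\ell$ with $\ell^*$.}
This step is pathwise on $[0,t_n]$. Note that $\ell=I+H*\ell$. Let $u=(\ell-\ell^*-\varepsilon_n)^+$. If $I(t)>0$, then $Q(t)=0$, and \eqref{eq:QR} and \eqref{eq:Rbound} give $u(t)\le e(t)$. If $I(t)=0$, then $\ell(t)=H*\ell(t)$. Since $\ell^*$ is nonnegative and nondecreasing, this gives $u(t)\le H*u(t)$. Thus $u\le e+H*u$, and iterating yields
\begin{equation}\label{eq:lup}
 \ell\le\ell^*+\varepsilon_n+U*e .
\end{equation}

For the reverse bound, let $\ell'=\ell+U*e$. Then $\ell'\ge H*\ell'$, and $Q\ge0$ gives $\ell'\ge G-Y-\varepsilon_n$. Take an auxiliary random walk $\Sigma_k$ with steps of law $H$ and $\Sigma_0=0$. For the fixed path, $\ell'(t-\Sigma_k)$ is a nonnegative supermartingale.

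Given $s\le t$, stop at the first $k\ge0$ with $\Sigma_k>t-s-\sqrt L$. By the overshoot bound, the stopped position $t-\Sigma_k$ lies in $[s,s+\sqrt L]$ with probability at least $1-c_0/(\mu\sqrt L)$. On that interval $G\ge G(s)$. Also $Y\le Y(s)+o_P(\sqrt n)$ there, because $\{\ds Y\}$ is $C$-tight and $\sqrt L=o(L)$. Optional stopping, followed by a supremum over $s\le t$, gives
\begin{equation}\label{eq:llow}
 \ell\ge\Big(1-\frac{c_0}{\mu\sqrt L}\Big)\ell^*-o_P(\sqrt n)-U*e .
\end{equation}

\paragraph{Step 5: from good times to all times.}
By \eqref{eq:QR}, $Q-\hat Q=\ell-\ell^*-R$. Since $e\le U*e$, \eqref{eq:Rbound}--\eqref{eq:llow} show that at good times
\begin{equation}\label{eq:good}
 -\frac{c_0\,\ell^*}{\mu\sqrt L}-o_P(\sqrt n)\le Q-\hat Q\le o_P(\sqrt n).
\end{equation}
On the other hand,
\[
 Q-\hat Q=P-K,\qquad P(t)=\mu Nt+S(\lfloor\mu Nt\rfloor)-\ell^*(t).
\]
Here $P(0)=0$. By \eqref{eq:jumps} and the $C$-tightness of $\{\ds Y\}$ and of the scaled random walk, $P$ varies by $o_P(\sqrt n)$ over intervals of length $n^{-2}$.

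The process $K$ is nondecreasing. For $t\in[n^{-2},t_n]$, compare $t$ with a good time in $[t-n^{-2},t]$. For $t<n^{-2}$, compare it with time $0$. This extends the upper bound in \eqref{eq:good} to all of $[0,t_n]$.

Lemma~\ref{lem:apriori} now gives $G(t_n)=O_P(\sqrt n)$. Since $p>1/2$, it follows that $t_n=L$ with high probability, and that $\ell^*(L)=O_P(\sqrt n)$. Comparing $t$ with a good time in $[t,t+n^{-2}]$ then extends the lower bound. So $Q-\hat Q=o_P(\sqrt n)$ on $[0,L-1]$. As $T$ is arbitrary, this is the first assertion of the proposition.

\paragraph{Step 6: idle servers.}
By Theorem~\ref{thm:map}(b), $\{\ds G\}$ is $C$-tight. Hence so is $\ell^*/\sqrt n$ in the original time scale. Also $\ell^*(0)=0$. Splitting the convolution at $\sqrt L$ therefore gives $\ell^*-H*\ell^*=o_P(\sqrt n)$ on $[0,L]$.

By \eqref{eq:lup} and \eqref{eq:llow}, and since $H*U*e\le U*e$,
\[
 I=\ell-H*\ell\le\ell^*-H*\ell^*+o_P(\sqrt n)+2\,U*e .
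\]
So $I=o_P(\sqrt n)$ at good times. Finally, let $t\le L-1$ with $I(t)>0$, and choose a good time $t'\in[t,t+n^{-2}]$. The queue is empty at time $t$, so
\[
 I(t)\le I(t')+E(t')-E(t)=o_P(\sqrt n).
\]
This is the second assertion. \qed

\end{document}
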